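\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bh}{\hat{\beta}}
\newcommand{\beff}{\beta_{\rm eff}}
\newcommand{\dg}{^{\circ}}
\newcommand{\done}{\hspace*{20pt}$\Box$\bigskip}

\begin{document}

\title{End-to-end Distance for a Hierarchical Self-Avoiding Walk in Four Dimensions from a Central Limit Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brydges and Imbrie proved that a weakly self-repelling walk on the four dimensional hierarchical lattice travels a distance of order $\sqrt{T}\log^{1/8}T$ in time $T$, and that to relative accuracy $1/\log T$ the repulsion acts as a change of time. We give a short, self-contained proof, for every $L\geq 2$ and all small couplings with $|\arg\lambda|\leq\pi/3$.

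The repulsion is written as a Gaussian potential, integrated along the boundary of a wedge. A renormalization step is then an average of independent variables followed by a M\"obius map, and we control it as a perturbation of the central limit theorem. Neither supersymmetry nor a separate treatment of large fields is needed. We also compute the $\log\log T$ term in the change of time, which corrects the formula printed by Brydges and Imbrie.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

In four dimensions the distance between the ends of a self-avoiding walk of duration $T$ is predicted to be of order $T^{1/2}\log^{1/8}T$ \cite{BLZ}. Brydges, Evans and Imbrie \cite{BEI} introduced a hierarchical model with weak repulsion, and Brydges and Imbrie \cite{BI1,BI2} proved the prediction for that model by renormalizing a supersymmetric field theory. Here we prove their theorem by elementary complex analysis.

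Fix an integer $L\geq2$ and put
$$
n=L^4,\qquad q=L^{-2},\qquad B=1-L^{-4}.
$$
The lattice $\calG$ is the group of sequences $x=(\ldots,x_1,x_0)$ in $\mathbb{Z}_n$ with finitely many nonzero digits. We set $|0|=0$, and $|x|=L^N$ if $x_{N-1}$ is the nonzero digit of highest index. Let $\calG_j=\{x:|x|\leq L^j\}$, and let $Q_j$ be the operator which averages over cosets of $\calG_j$. The free walk $\omega(t)$ has generator $P-1$, where
\begin{equation}\label{P}
P=\sum_{j\geq1}(1-q)q^{j-1}Q_j .
\end{equation}
Thus at rate $(1-q)q^{j-1}$ it makes a \emph{move of level $j$}, to a uniform point of its coset of $\calG_j$. Its jump rates are proportional to $|x-y|^{-6}$ and its Green's function is $|x-y|^{-2}$ for $x\neq y$, so it is the process of \cite{BEI,BI1}. Let $E_0$ be the expectation for the walk started at $0$, let $\tau(x)$ be the time spent at $x$ up to time $T$, and let $\tau^2(\calG)=\sum_x\tau(x)^2$. The self-repelling walk is defined by
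\begin{equation}
E^T_{0,\lambda}(\,\cdot\,)=\frac{E_0\bigl(e^{-\lambda\tau^2(\calG)}(\,\cdot\,)\bigr)}{E_0\bigl(e^{-\lambda\tau^2(\calG)}\bigr)} .
\end{equation}

\begin{theorem}\label{main}
Let $L\geq2$ and $0<\alpha<2$. If $\lambda$ is sufficiently small and $|\arg\lambda|\leq\pi/3$, then for all $T>1$
\begin{equation}\label{dist}
E^T_{0,\lambda}(|\omega(T)|^\alpha)^{\frac1\alpha}=\left(1+\frac{O(\lambda)}{\ell(T^{-1})}\right)E_0\Bigl(\bigl|\omega\bigl(T\ell(T^{-1})^{\frac14}\bigr)\bigr|^\alpha\Bigr)^{\frac1\alpha},
\end{equation}
where $\ell(T^{-1})$ does not depend on $\alpha$, and
\begin{equation}\label{ell}
\ell(T^{-1})=e^{O(\lambda)}\bigl[1+B\lambda(4\log T+\log|1+\lambda\log T|)\bigr].
\end{equation}
\end{theorem}

{\bf Conventions.} We write $\log$ for the logarithm to base $L$ and $\ln$ for the natural logarithm. Powers are principal values. At complex times $E_0(|\omega(t)|^\alpha)$ means the entire function (\ref{m}). The constants $c,C$, and those in $O(\cdot)$ and $\asymp$, depend only on $L$ and $\alpha$ unless we say otherwise. We assume $\lambda\neq0$, and usually give angles in degrees.
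\bigskip

This is Theorem 1.2 of \cite{BI1}, with one difference of form. There the logarithmic factor is printed as
\begin{equation}\label{printed}
1+O(\lambda)+B\lambda(4\log T+\log|1+\lambda\log T|).
\end{equation}
It is derived, at the end of Section 3 of that paper, from $\ell=(1+8B\lambda k)e^{O(\lambda)}$, and that identity gives (\ref{ell}). The factor $e^{O(\lambda)}$ cannot be exchanged for an additive error. The next proposition shows this, and gives the correct formula at the precision of (\ref{printed}).

\begin{proposition}\label{sharp}
There is $A(\lambda)=1+O(\lambda)$, independent of $T$, such that
\begin{equation}\label{ellsharp}
\ell(T^{-1})=A(\lambda)\bigl[1+O(\lambda)+B\lambda(4\log T+\vartheta\log|1+\lambda\log T|)\bigr],
\end{equation}
where
$$
\vartheta=1-\frac{11\ln L}{2B}\,(1+4q+q^2).
$$
For $\lambda>0$, no real function of the form (\ref{printed}) can replace $\ell(T^{-1})$ in (\ref{dist}).
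\end{proposition}

The law $\sqrt T\log^{1/8}T\,(1+O(\log\log T/\log T))$ of \cite{BI1} is not affected. The coefficient $1/32$ in its equation (1.10) becomes $\vartheta/32$.

\subsection{Green's functions and an imaginary potential}

For $\re\beta>0$ and $p\in\{0,\alpha\}$ let
\begin{equation}
M_p(\beta)=\int_0^\infty dT\,e^{-\beta T}E_0\bigl(e^{-\lambda\tau^2(\calG)}|\omega(T)|^p\bigr),
\end{equation}
with $|0|^0=1$. These are moments of the interacting Green's function. We write $M^0_p$ for their values at $\lambda=0$, and put
$$
g_k=\frac{|\lambda|}{1+|\lambda|k},\qquad \calS=\{\bh\neq0:\ |\arg\bh|<96\dg\}.
$$
We often use that $g_k$ varies slowly: $g_k\leq g_j\leq g_k(1+|\lambda|(k-j))$ for $j\leq k$.

\begin{proposition}\label{green}
Under the hypotheses of Theorem \ref{main} there are numbers $\beta^c=O(\lambda)$ and $\ell_0,\ell_1,\ldots$, independent of $\alpha$, with the following properties.
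\begin{itemize}
\item[(1)] $\ell_k=e^{O(\lambda)}(1+8B\lambda k)$ and $\ell_{k+1}=\ell_k(1+O(g_k))$.
\item[(2)] $M_p$ continues analytically to $\beta^c+\calS$. Put $D_k=L^{2k}\ell_k^{-1/4}$. For each $\bh\in\calS$ there are an integer $k\geq0$ and a number $\beff=\bh\ell_k^{-1/4}(1+O(g_k))$ such that
\begin{equation}\label{Mest}
|M_p(\beta^c+\bh)-M^0_p(\beff)|\leq Cg_kL^{(2+p)k}.
\end{equation}
Here $|D_k\bh|\geq c$, and $|D_k\bh|<1$ if $k\geq1$.
\end{itemize}
\end{proposition}

Sections 2 and 3 deduce the theorem from this proposition, which is proved in Sections 4--6. Section 7 is needed only for Proposition \ref{sharp}.

The idea is as follows. Since $e^{-\lambda\tau^2}$ is a Gaussian average of exponentials of $\tau$, the interacting Green's function is the average of the resolvent $(1+v-P)^{-1}$ over independent complex potentials $v_x$. In the variable $w=v/(1+v)$, eliminating one digit of $x$ replaces the $n$ values in a block, with average $\bar w$, by the single value
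\begin{equation}\label{Phi}
w'=\Phi(\bar w),\qquad \Phi(w)=\frac{w}{q+(1-q)w}.
\end{equation}
Near zero $\Phi(w)\approx\sqrt n\,w$, so this is nearly the map of the central limit theorem. Its curvature produces the logarithm.

We measure the distance from a Gaussian with test functions that are holomorphic in a wedge and grow at most exponentially. The normalized sum moves the wedge inward and improves the growth rate. This gain makes the M\"obius map a small perturbation on the whole wedge, so large values of the field need no separate argument.

\subsection{Additional remarks}

No estimate from \cite{BEI,BI1,BI2} is used. The outside tools are the Feynman--Kac formula on a finite set, Laplace inversion, and the theorems of Cauchy, Rouch\'e and Vitali. The proof in \cite{BI1,BI2} is written for large $L$ and for a fixed smaller sector of couplings. Ours covers all $L\geq2$, uniformly in $|\arg\lambda|\leq\pi/3$.
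\bigskip

{\bf Related work.} To our knowledge \cite{BI1,BI2} contain the only earlier proof. From \cite{BI1} we take the comparison with a free Green's function at an effective killing rate, the contour for the inverse Laplace transform, and the construction of $\beta^c$ from nested preimages of a disc. The imaginary potential is a classical device. It appears in the proof of the $\tau$ isomorphism in \cite{BI2}, where contours are also rotated to reach a sector.

For real potentials, the recursion (\ref{Phi}) is the harmonic mean renormalization of the hierarchical Anderson model; see Monthus and Garel \cite{MG}, Metz, Leuzzi and Parisi \cite{MLP}, and von Soosten and Warzel \cite{SW}. The central limit theorem is treated as a stable fixed point by Jona-Lasinio \cite{JL}, and by Ott \cite{O} using a contraction argument. Our test function norm is in the spirit of Zolotarev's metrics. What we add is the use of this recursion for complex measures on a wedge. Bauerschmidt, Brydges and Slade treat the susceptibility of the weakly self-avoiding walk on $\mathbb{Z}^4$ in \cite{BBS1} and the hierarchical $|\varphi|^4$ model in \cite{BBS2}.

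\section{The Walk without Interaction}

Since $Q_iQ_j=Q_{\max(i,j)}$, the operator $1-P$ acts as $q^j$ on the range of $Q_j-Q_{j+1}$. Put $a_j=\sum_x|x|^\alpha(Q_{j+1}-Q_j)(0,x)$. A uniform point of $\calG_{j+1}$ has norm $L^{j+1}$ with probability $B$ and is otherwise uniform in $\calG_j$, so $a_j\asymp L^{\alpha j}$. From $e^{t(P-1)}=1-\sum_j(1-e^{-q^jt})(Q_j-Q_{j+1})$ we get
\begin{equation}\label{m}
m(t)\equiv E_0(|\omega(t)|^\alpha)=\sum_{j\geq0}a_j(1-e^{-q^jt}),
\end{equation}
\begin{equation}\label{M0}
M_0^0(\beta)=\frac1\beta,\qquad M^0_\alpha(\beta)=\sum_{j\geq0}a_j\left(\frac1\beta-\frac1{\beta+q^j}\right).
\end{equation}
If the walk is killed at its first move of level greater than $N$, the corresponding moments $M^0_{p,N}$ are given by (\ref{M0}) with $1/\beta$ replaced by $1/(\beta+q^N)$ and the sum restricted to $j<N$. They converge to $M^0_p$ locally uniformly off the negative axis.

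\begin{lemma}\label{free}
\begin{itemize}
\item[(1)] If $|t|\geq\frac12$ and $|\arg t|\leq20\dg$, then $\re m(t)\asymp|m(t)|\asymp|t|^{\alpha/2}$. For real $t\geq\frac12$, also $tm'(t)\asymp t^{\alpha/2}$.
\item[(2)] If $|\arg\beta|,|\arg\tilde\beta|\leq115\dg$, then $|M^0_p(\beta)|\leq C|\beta|^{-1-p/2}$ and
$$
|M_p^0(\beta)-M_p^0(\tilde\beta)|\leq C|\ln\beta-\ln\tilde\beta|\,\min(|\beta|,|\tilde\beta|)^{-1-p/2}.
$$
\end{itemize}
\end{lemma}

{\em Proof.} For $\re z\geq0$ we have $1-e^{-\re z}\leq\re(1-e^{-z})$ and $|1-e^{-z}|\leq\min(2,|z|)$. Since $0<\alpha<2$, the sums for $m(t)$ and $tm'(t)$ are comparable to their terms with $q^j|t|\asymp1$. This gives (1).

For $|\arg\beta|\leq120\dg$ we have $|\beta+q^j|\geq\frac12(|\beta|+q^j)$. Splitting (\ref{M0}) at $q^j=|\beta|$ gives the first bound of (2) in this larger sector. Cauchy's estimate gives the same bound for $\beta\,dM^0_p/d\beta$ in the smaller one, and we integrate it along the segment from $\ln\beta$ to $\ln\tilde\beta$. \done

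\section{End-to-End Distance with Interaction}

{\em Proof of Theorem \ref{main}.} By Proposition \ref{green}(1), $D_0=1+O(\lambda)$ and $3\leq|D_{k+1}/D_k|\leq2L^2$. Let $K$ be the least $k\geq0$ with $|D_k|\geq T$, and define
$$
\ell=\ell(T^{-1})=\ell_K,\qquad t=T\ell^{1/4}.
$$
Then $|D_K|\asymp T$, that is, $L^{2K}\asymp|t|$. Also $1+K\asymp1+\log T$, so $|\ell|\asymp|1+\lambda\log T|$. Hence
\begin{equation}\label{K}
K=\tfrac12\log T+\tfrac18\log|1+\lambda\log T|+O(1).
\end{equation}
Together with Proposition \ref{green}(1) this gives (\ref{ell}). Note that $g_K\asymp|\lambda/\ell|$ and $|\arg t|\leq16\dg$.

Let $\bh\in\calS$ with $|\bh T|\geq1$, and let $k$ be as in Proposition \ref{green}(2). The bounds on $|D_k\bh|$ give $0\leq K-k\leq C\ln(2|\bh T|)$. Therefore
$$
g_k\leq Cg_K\ln(2|\bh T|),\qquad
|\ln\beff-\ln(\bh\ell^{-1/4})|\leq Cg_k(1+K-k).
$$
Both $\beff$ and $\bh\ell^{-1/4}$ have modulus at least $c/|t|$ and argument at most $115\dg$ in size. By (\ref{Mest}) and Lemma \ref{free}(2),
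\begin{equation}\label{compare}
|M_p(\beta^c+\bh)-M_p^0(\bh\ell^{-1/4})|\leq Cg_K|t|^{1+p/2}\ln^2(2|\bh T|).
\end{equation}

Let $\mathcal C$ be the upward contour made of the rays $\arg z=\pm95\dg$, $|z|\geq1$, and the arc of the unit circle through $1$. The function $M_p(\beta^c+\bh)$ is the Laplace transform of the continuous function
$$
Z_p(T)=e^{-\beta^cT}E_0\bigl(e^{-\lambda\tau^2(\calG)}|\omega(T)|^p\bigr).
$$
By (\ref{Mest}) it is bounded on $T^{-1}\mathcal C$ and to the right of it, since $k\leq K$ there. Consequently
\begin{equation}\label{invert}
Z_p(T)=\int_{T^{-1}\mathcal C}\frac{d\bh}{2\pi i}\,e^{\bh T}M_p(\beta^c+\bh).
\end{equation}
To see this, apply the inversion formula to $\bh^{-2}M_p$, for which it converges absolutely, move the contour, and differentiate twice in the time variable.

Now replace $M_p$ in (\ref{invert}) by $M^0_p(\bh\ell^{-1/4})$. The poles $0$ and $-q^j\ell^{1/4}$ lie to the left of the contour. By (\ref{M0}) and the residue theorem the integral becomes $\ell^{1/4}$ for $p=0$ and $\ell^{1/4}m(t)$ for $p=\alpha$. Since $e^z$ decays exponentially on $\mathcal C$, the error (\ref{compare}) contributes at most $Cg_K|t|^{1+p/2}/T=Cg_K|\ell|^{1/4}|t|^{p/2}$. By Lemma \ref{free}(1),
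$$
Z_0(T)=\ell^{1/4}(1+O(g_K)),\qquad Z_\alpha(T)=\ell^{1/4}m(t)(1+O(g_K)).
$$
Dividing and taking the power $1/\alpha$ gives (\ref{dist}). \done

\section{The Potential and its Recursion}

\subsection{Exact identities}

Let $W=\{\xi\neq0:|\arg\xi|<50\dg\}$ and $W_a=a+W$. On the boundary of $W_5$, oriented upward, define the complex measure
$$
\gamma(d\eta)=e^{\eta^2/2}\frac{d\eta}{i\sqrt{2\pi}} .
$$
As $50\dg>45\dg$, every function $e^{C|\eta|}$ is integrable. Moving the contour to the imaginary axis gives $\int e^{-s\eta}\,d\gamma=e^{-s^2/2}$. In particular the moments of orders $0,2,4$ are $1,-1,3$, and the odd moments vanish.

Let the variables $\eta_x$ have the product of these measures, and write $\EE$ for the integral. We speak of laws, independence and variance as in probability, although $\EE$ is not positive. Put
$$
v_x=\beta+\sqrt{2\lambda}\,\eta_x,\qquad u_x=\frac1{1+v_x},\qquad w_x=1-u_x .
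$$
Let $P_N$ be the sum (\ref{P}) over $j\leq N$, acting on $\calG_N$. Regarding $v$ and $u$ as diagonal matrices, define
$$
G=(1+v-P_N)^{-1}=u+u\Pi u,\qquad \Pi=P_N(1-uP_N)^{-1},
$$
and let $M_{p,N}(\beta)=\sum_x|x|^p\,\EE G(0,x)$.

We have $\re(\sqrt{2\lambda}\,\eta_x)>0$ and $\EE e^{-\sqrt{2\lambda}\eta_x\tau(x)}=e^{-\lambda\tau(x)^2}$. So for $\re\beta>0$ the Feynman--Kac formula and Fubini's theorem identify $M_{p,N}$ with $M_p$ for the walk killed at its first move of level greater than $N$. By dominated convergence, $M_{p,N}(\beta)\to M_p(\beta)$ for $\re\beta>0$.

Let $x'\in\calG_{N-1}$ be $x$ with its digit $x_0$ deleted. The $n$ points with the same $x'$ form a \emph{block}, and a bar denotes the average over a block. On $\calG_{N-1}$ define
$$
w'=\Phi(\bar w),\qquad \rho=1-(1-q)w'=\frac q{q+(1-q)\bar w},\qquad u'=1-w'=\rho\bar u .
$$
Let $G',\Pi'$ be formed from $u'$ and $P_{N-1}$.

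\begin{lemma}\label{exact}
As rational functions of $w$,
\begin{eqnarray}
\Pi(x,y)&=&q\bigl[(1-q)\rho_{x'}\delta_{x'y'}+\rho_{x'}\Pi'(x',y')\rho_{y'}\bigr],\label{Pirec}\\
\frac1n\sum_{x'=X,\;y'=Y}G(x,y)&=&L^2G'(X,Y).\label{Grec}
\end{eqnarray}
\end{lemma}

{\em Proof.} We may assume $u$ is small and use $\Pi=\sum_{m\geq0}P_N(uP_N)^m$. We have $P_N(x,y)=n^{-1}\tilde P(x',y')$ with $\tilde P=1-q+qP_{N-1}$. Summing within blocks gives $\Pi(x,y)=n^{-1}\tilde\Pi(x',y')$, where $\tilde\Pi=\sum_m\tilde P(\bar u\tilde P)^m$. Expand each $\tilde P$ and sum over the runs of factors $1-q$. Each run gives $\sum_i((1-q)\bar u)^i=L^2\rho$, so
$$
\tilde\Pi=L^2[(1-q)\rho+\rho\Pi'\rho].
$$
This is (\ref{Pirec}). The left side of (\ref{Grec}) is $\bar u+\bar u\tilde\Pi\bar u=L^2(u'+u'\Pi'u')$. \done

We write $w^{(j)},\Pi^{(j)},G^{(j)}$ for the results of $j$ steps, and $\Gamma_j(y)=\EE G^{(j)}(0,y)$. For each $j$ the variables $w^{(j)}_y$ are independent, with a common law that does not depend on $N$. By (\ref{Grec}) and translation invariance, the sum of $\Gamma_0$ over the coset of $\calG_j$ labelled by $y$ is $L^{2j}\Gamma_j(y)$. Hence for $k\leq N$
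\begin{equation}\label{moments}
M_{p,N}=L^{(2+p)k}\sum_y|y|^p\Gamma_k(y)+\delta_{p\alpha}\sum_{j=1}^kL^{\alpha j}\bigl(L^{2j}\Gamma_j(0)-L^{2j-2}\Gamma_{j-1}(0)\bigr).
\end{equation}
When $\lambda=0$ the recursion just replaces $\beta$ by $L^2\beta$.

These formulas continue analytically. Suppose that all $v_x$ lie in a half-plane $\re(ve^{-i\psi})>0$ with $|\psi|\leq89\dg$. Since $1/w=1/v+1$ and $1/w'=q/\bar w+1-q$, all the $w^{(j)}_y$ lie in a bounded part of the same half-plane. By (\ref{Pirec}), and because $\Pi^{(N)}=0$, the matrices $\Pi$ and $G$ are polynomials in these variables. They are therefore bounded and holomorphic in $v$.

\subsection{Norms}

Let $V>0$ be a continuous weight on an open set $H\subset\mathbb C$. For holomorphic $\varphi$, and for a complex measure $\nu$ on $H$ which integrates $V$, put
$$
\|\varphi\|=\sup_H|\varphi|/V,\qquad \|\nu\|=\sup\{|\nu(\varphi)|:\|\varphi\|\leq1\}.
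$$
The second definition also applies to any linear functional. If $f$ is holomorphic on $H^m$ and $|f|\leq\prod_iV(\xi_i)$, then integrating one variable at a time gives
\begin{equation}\label{product}
|(\nu_1\otimes\cdots\otimes\nu_m)(f)|\leq\|\nu_1\|\cdots\|\nu_m\| .
\end{equation}
Unless stated otherwise, $H=W_1$ and $V(\xi)=e^{|\xi|}$. Define the Mehler operator
$$
U\varphi(\xi)=\EE\varphi\bigl(q\xi+\sqrt{1-q^2}\,\eta\bigr).
$$

\begin{lemma}\label{mehler}
Let $\|\varphi\|\leq1$.
\begin{itemize}
\item[(1)] If $\xi\in\overline W$, $b_i\geq0$ and $b^2=\sum b_i^2\geq\frac{15}{16}$ with $b>0$, then $\EE\varphi(\xi+\sum b_i\eta_i)=\EE\varphi(\xi+b\eta)$.
\item[(2)] For all $m\geq0$, $\|U^m\varphi\|\leq C$, and $U^m\varphi$ is within distance $Cq^{3m}$ of a polynomial of degree at most two.
\end{itemize}
\end{lemma}

{\em Proof.} All arguments of $\varphi$ below lie in $W_4$, where Cauchy's estimate controls its derivatives. For (1), write $(b_1,b_2)=r(\cos\theta,\sin\theta)$. Integration by parts gives $\EE\,\eta f(\eta)=-\EE f'(\eta)$, and this shows that the $\theta$-derivative of the expectation vanishes. So we may take $\theta=0$, and repeat.

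For $m\geq1$, (1) gives $U^m\varphi(\xi)=f(q^m\xi)$ with $f(\xi)=\EE\varphi(\xi+\sqrt{1-q^{2m}}\,\eta)$. On $\overline W$, both $f$ and $f'''$ are bounded by $Ce^{|\xi|}$. The second order Taylor remainder of $f(q^m\xi)$ at $0$ is therefore at most $Cq^{3m}|\xi|^3e^{|\xi|/4}$. This proves (2). \done

Call a functional $R$ \emph{centered} if it annihilates $1,\xi,\xi^2$. If $R$ is centered, so is $R\circ U$. For test functions and for centered functionals define
$$
\|\varphi\|_*=\sup_{m\geq0}\|U^m\varphi\|,\qquad \|R\|_*=\sup_{m\geq0}(2n)^m\|R\circ U^m\| .
$$
Since $2nq^3=2q<1$, Lemma \ref{mehler}(2) shows that these are equivalent to the original norms. By construction,
\begin{equation}\label{contract}
\|U\varphi\|_*\leq\|\varphi\|_*,\qquad \|nR\circ U\|_*\leq\tfrac12\|R\|_* .
\end{equation}

\subsection{One step}

Let $\xi_1,\ldots,\xi_n$ be independent with law $\gamma+R$ on $W_1$, where $R$ is centered. For a complex number $\kappa\neq0$ put
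$$
z=q\sum_{i=1}^n\xi_i,\qquad \zeta=\frac z{1+\kappa z},\qquad s^2=-\Var\zeta,\qquad \xi'=\frac{\zeta-\EE\zeta}{s}.
$$
Then $\EE z=0$ and $\EE z^2=-1$. Moreover $z\in W_4$ and $4|z|\leq\sum|\xi_i|$. So if $\|R\|\leq1$, (\ref{product}) gives
\begin{equation}\label{gain}
|\EE f(z)|\leq C\sup_{W_4}e^{-4|z|}|f(z)|
\end{equation}
for $f$ holomorphic on $W_4$. All remainders below are holomorphic, and we bound their expectations by (\ref{gain}).

\begin{lemma}\label{step}
There is $c_0>0$ such that the following hold if $\|R\|\leq c_0$, $|\kappa|\leq c_0$ and $|\arg\kappa|\leq35\dg$.
\begin{itemize}
\item[(1)] For all $z\in W_4$ we have $\xi'\in W_2$, $|\xi'|\leq|z|+1$, and
$$
|\varphi(\xi')-\varphi(z)|\leq C|\kappa|\,|z|^2e^{|z|}\|\varphi\| .
$$
\item[(2)] The law of $\xi'$ is $\gamma+R'$, where $R'$ is centered and $\|R'\|_*\leq\frac23\|R\|_*+C|\kappa|$.
\item[(3)] Suppose also that $\|R\|\leq C_1|\kappa|$. Let $\mu_3=\EE\xi_1^3$ and $\mu_4=\EE\xi_1^4-3$, and define $\mu'_3,\mu'_4$ likewise from $\xi'$. Then, with constants depending on $C_1$,
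\begin{eqnarray*}
\EE\zeta&=&\kappa+O(\kappa^3),\\
s^2&=&1+2q\kappa\mu_3-8\kappa^2+O(\kappa^2\mu_4)+O(\kappa^4),\\
\mu_3'&=&q\mu_3-6\kappa+O(\kappa\mu_4)+O(\kappa^3),\\
\mu_4'&=&q^2\mu_4+O(\kappa^2).
\end{eqnarray*}
\end{itemize}
The same conclusions hold, with $R=0$, if $z$ is replaced by $\eta$.
\end{lemma}

{\em Proof.} Since $|\arg\kappa z|\leq85\dg$, we have $|1+\kappa z|\geq\max(1,|\kappa z|)$. Hence $|\zeta|\leq\min(|z|,|\kappa|^{-1})$, and the expansion
\begin{equation}\label{expand}
\zeta^r=z^r\Bigl(1-r\kappa z+\tfrac12r(r+1)\kappa^2z^2-\cdots\Bigr),
\end{equation}
stopped before order $\kappa^m$, has remainder $O(\kappa^mz^{r+m})$ on all of $W_4$.

The wedge $W_a$ is given by the two inequalities $\re(\xi e^{i\theta})>a\cos40\dg$, $\theta=\pm40\dg$. For either sign and small $\kappa$,
$$
\re(\zeta e^{i\theta})=\frac{\re(ze^{i\theta})+|z|^2\re(\bar\kappa e^{i\theta})}{|1+\kappa z|^2}
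>\frac{4\cos40\dg+|\kappa||z|^2\cos75\dg}{\frac43+4|\kappa z|^2}\geq3\cos40\dg .
$$
So $\zeta\in W_3$. By (\ref{expand}), $\EE\zeta=O(\kappa)$ and $s^2=1+2\kappa\EE z^3+O(\kappa^2)$, where $\EE z^3=qR(\xi^3)$. Thus $s=1+O(c_0\kappa)$ and $|\xi'-\zeta|\leq Cc_0$. For small $c_0$ this gives $\xi'\in W_2$ and $|\xi'|\leq|z|+1$. Also $|\xi'-z|\leq C|\kappa||z|^2$. The segment from $z$ to $\xi'$ lies in $W_2$, and Cauchy's estimate for $\varphi'$ there completes (1).

Expand $(\gamma+R)^{\otimes n}$ in powers of $R$. By Lemma \ref{mehler}(1) and (\ref{product}),
\begin{equation}\label{clt}
\EE\varphi(z)=\gamma(\varphi)+nR(U\varphi)+O(\|R\|^2\|\varphi\|).
\end{equation}
With (1) and (\ref{gain}) this gives $\|R'-nR\circ U\|\leq C(|\kappa|+\|R\|^2)$. The functional on the left is centered, so (2) follows from (\ref{contract}).

For (3), additivity of cumulants gives $\EE z^3=q\mu_3=O(\kappa)$ and $\EE z^4=3+q^2\mu_4$, while $\EE z^5=O(\kappa)$ by (\ref{clt}). Then (\ref{expand}) gives $\EE\zeta=\kappa+O(\kappa^3)$ and
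\begin{eqnarray*}
\EE\zeta^2&=&-1-2q\kappa\mu_3+9\kappa^2+O(\kappa^2\mu_4)+O(\kappa^4),\\
\EE\zeta^3&=&q\mu_3-9\kappa+O(\kappa\mu_4)+O(\kappa^3),\\
\EE\zeta^4&=&3+q^2\mu_4+O(\kappa^2).
\end{eqnarray*}
Subtracting the mean and dividing by $s=1+O(\kappa^2)$ gives (3). Finally, $z=\eta$ satisfies (\ref{gain}) and (\ref{clt}) with $R=0$, so the same proof applies. \done

\section{The Coupling Constants and the Critical Point}

Define $\beta_j,\lambda_j$ and $\xi^{(j)}$ by
\begin{equation}\label{coords}
w^{(j)}=\frac{\beta_j}{1+\beta_j}+h_j\xi^{(j)},\qquad h_j=\frac{\sqrt{2\lambda_j}}{(1+\beta_j)^2},
\end{equation}
where $\xi^{(j)}$ has mean $0$ and variance $-1$. Let $z$ be $q$ times the sum of $\xi^{(j)}$ over a block, so that $\bar w^{(j)}=\EE w^{(j)}+qh_jz$. Substitution in (\ref{Phi}) gives
\begin{equation}\label{mobius}
w^{(j+1)}=\frac{\tilde\beta}{1+\tilde\beta}+\frac{\sqrt{2\lambda_j}}{(1+\tilde\beta)^2}\,\frac z{1+\kappa_jz},
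\end{equation}
where
\begin{equation}\label{kappa}
\tilde\beta=L^2\beta_j,\qquad\kappa_j=\frac{(1-q)\sqrt{2\lambda_j}}{(1+\beta_j)(1+\tilde\beta)},\qquad
\rho=\frac{1+\beta_j}{(1+\tilde\beta)(1+\kappa_jz)} .
\end{equation}
Formula (\ref{mobius}) also holds for $j=-1$ if we take $\tilde\beta=\beta$, $\lambda_{-1}=\lambda$, $z=\eta$ and $\kappa_{-1}=\sqrt{2\lambda}/(1+\beta)$. Thus $\xi^{(j+1)}$ is the variable $\xi'$ of Lemma \ref{step}, and
\begin{equation}\label{update}
\frac{1+\tilde\beta}{1+\beta_{j+1}}=1-\frac{\sqrt{2\lambda_j}\,\EE\zeta}{1+\tilde\beta},\qquad
\lambda_{j+1}=\lambda_js^2\left(\frac{1+\beta_{j+1}}{1+\tilde\beta}\right)^4 .
\end{equation}

We fix a small $\epsilon>0$ depending only on $L$, and then take $|\lambda|$ small compared with $\epsilon^2$. Let
$$
\Omega_{-1}=\{|\beta|<2\epsilon\},\qquad\Omega_j=\{\beta\in\Omega_{j-1}:|\beta_j|<\epsilon\}.
$$

\begin{lemma}\label{flow}
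The functions $\beta_j,\lambda_j$ are holomorphic on $\Omega_{j-1}$, with $\beta_0=\beta+O(\lambda)$ and $\lambda_0^{-1}=\lambda^{-1}+O(1)$. For $j\geq0$ and $\beta\in\Omega_j$, the law of $\xi^{(j)}$ is $\gamma+R_j$ with $\|R_j\|\leq Cg_j^{1/2}$, Lemma \ref{step} applies to the next step, and
\begin{equation}\label{crude}
|\lambda_j(\lambda^{-1}+8Bj)-1|\leq\tfrac1{100},
\end{equation}
\begin{eqnarray}
\beta_{j+1}&=&L^2\beta_j+\frac{2(1-q)\lambda_j}{(1+\beta_j)(1+L^2\beta_j)}+O(g_j^2),\label{betarec}\\
\lambda_{j+1}^{-1}&=&\lambda_j^{-1}+8B+O\Bigl(g_j+\sum_{i=0}^jq^{j-i}|\beta_i|\Bigr).\label{lambdarec}
\end{eqnarray}
The constants do not depend on $\epsilon$.
\end{lemma}

{\em Proof.} The statements on $\beta_0,\lambda_0$ follow from (\ref{update}) and Lemma \ref{step} with $z=\eta$. They give (\ref{crude}) for $j=0$. Suppose that (\ref{crude}) holds for all indices up to $j$. Then $|\kappa_i|\asymp g_i^{1/2}$ and $|\arg\kappa_i|\leq35\dg$ for $i\leq j$. Since $g_{i+1}\geq0.9g_i$, Lemma \ref{step}(2) gives $\|R_i\|\leq Cg_i^{1/2}$ for $i\leq j+1$.

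Now Lemma \ref{step}(3) applies at each level $i\leq j$, and its last line gives $\mu_4=O(g_i)$. With (\ref{update}), its first two lines give (\ref{betarec}) and $\lambda_{i+1}=\lambda_i(1+O(g_i))$. Write the third moment at level $i$ as $\mu_3=\sqrt{2\lambda_i}\,(d_i-6)$. Since $\kappa_i=(1-q)\sqrt{2\lambda_i}\,(1+O(\beta_i))$, the third line gives
$$
d_0=O(g_0+|\beta_0|),\qquad d_{i+1}=qd_i+O(g_i+|\beta_i|).
$$
Inserting this in (\ref{update}),
$$
\frac{\lambda_{j+1}}{\lambda_j}=1+2\lambda_j\bigl[-12q(1-q)-8(1-q)^2+4(1-q)+O(g_j+|\beta_j|+|d_j|)\bigr].
$$
The three explicit terms add up to $-4B$, which proves (\ref{lambdarec}).

The error in (\ref{lambdarec}) is $O(\epsilon)$, so $\lambda_{j+1}^{-1}=\lambda^{-1}+O(1)+(j+1)(8B+O(\epsilon))$. Since $\re\lambda>0$, this gives (\ref{crude}) for $j+1$ when $\epsilon$ is small. Holomorphy follows because the integrand (\ref{mobius}) is bounded and holomorphic in $\beta$. \done

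From now on constants may depend on $\epsilon$. A superscript $c$ denotes evaluation at $\beta^c$, and $\bh=\beta-\beta^c$.

\begin{lemma}\label{critical}
There is a unique point $\beta^c$ in all the sets $\Omega_j$, and $\beta^c=O(\lambda)$, $\beta^c_j=O(g_j)$. Let $D_k$ be the derivative $d\beta_k/d\beta$ at $\beta^c$. Then $D_0=1+O(\lambda)$ and
\begin{eqnarray}
\beta_k-\beta^c_k&=&D_k\bh\,(1+O(g_k))\qquad\mbox{for }\beta\in\Omega_k,\label{linear}\\
D_{k+1}&=&L^2D_k\bigl(1-2B\lambda_k^c+O(g_k^2)\bigr).\label{Drec}
\end{eqnarray}
\end{lemma}

{\em Proof.} We claim that $\beta_j$ maps $\Omega_j$ conformally onto the disc $|b|<\epsilon$. For $j=0$ this follows from Rouch\'e's theorem. If it holds for $j$, then $\beta_{j+1}=f_j(\beta_j)$, where $f_j$ is holomorphic on the disc and $f_j(b)=L^2b+O(g_j)$. By Rouch\'e's theorem $f_j$ takes each value in the disc exactly once, at a point with $|b|<\epsilon/2$. This proves the claim, and shows that $\Omega_{j+1}$ has compact closure in $\Omega_j$. Hence there is a common point $\beta^c$. The bounded sequence $\beta^c_j$ satisfies $\beta^c_j=q\beta^c_{j+1}+O(g_j)$, so $\beta_j^c=O(g_j)$, and $\beta^c=O(\lambda)$.

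Cauchy's estimates for $f_j(b)-L^2b$ give $f_j'(\beta^c_j)=L^2+O(g_j)$ and, throughout the disc,
$$
f_j(b)-\beta_{j+1}^c=f_j'(\beta_j^c)(b-\beta_j^c)\bigl(1+O(g_j|b-\beta_j^c|)\bigr).
$$
In the same way $D_0=1+O(\lambda)$ and $\beta_0-\beta^c_0=D_0\bh(1+O(\lambda\bh))$. So $|D_j|$ and $|\beta_j-\beta^c_j|$ grow by a factor of at least $3$ at each step. For $\beta\in\Omega_k$ the relative errors add up to at most $C\sum_{j\leq k}g_j3^{j-k}\leq Cg_k$. This proves (\ref{linear}), and with it uniqueness.

For $i\geq-1$ the function $\lambda_{i+1}^{-1}-\lambda_i^{-1}$ is bounded on $\Omega_i$. By Cauchy's estimate in the coordinate $\beta_i$, its $\beta$-derivative at $\beta^c$ is $O(D_i)$, where $\beta_{-1}=\beta$ and $D_{-1}=1$. Summing over $i<k$ gives $d\lambda_k/d\beta_k=O(g_k^2)$ at $\beta^c$. Now differentiate (\ref{betarec}), using Cauchy's estimate for the error term:
$$
f_k'(\beta^c_k)=L^2-2(1-q)(1+L^2)\lambda_k^c+O(g_k^2).
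$$
Since $(1-q)(1+L^2)=L^2B$, this is (\ref{Drec}). \done

{\em Proof of Proposition \ref{green}(1).} At $\beta^c$ the error in (\ref{lambdarec}) is $O(g_j)$. Hence
\begin{equation}\label{lambdac}
\lambda^c_{k+1}=\lambda_k^c\bigl(1-8B\lambda_k^c+O(g_k^2)\bigr),\qquad
\frac\lambda{\lambda_k^c}=1+8B\lambda k+O\bigl(\lambda\ln(2+|\lambda|k)\bigr).
\end{equation}
Define $\ell_k=(L^{2k}/D_k)^4$. By (\ref{Drec}), $\ell_{k+1}=\ell_k(1+8B\lambda_k^c+O(g_k^2))$. So $\ell_k\lambda^c_k/\lambda$ starts at $1+O(\lambda)$ and changes by a factor $1+O(g_k^2)$ at each step. Since $\sum_{j\geq k}g_j^2\leq Cg_k$, it has a limit $A(\lambda)=1+O(\lambda)$, and
\begin{equation}\label{ellk}
\ell_k=A(\lambda)\frac\lambda{\lambda^c_k}\,(1+O(g_k)).
\end{equation}
With (\ref{lambdac}) this proves (1). Finally, $L^{2k}/D_k$ starts near $1$ and changes by factors near $1$, while $|\arg\ell_k|\leq61\dg$. It is therefore the principal fourth root of $\ell_k$, and the two definitions of $D_k$ agree. \done

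\section{The Green's Function in a Sector}

Once the flow has left the disc, a convergent expansion in paths is available after a bounded number of further steps. In the following lemma, norms refer to the half-plane $H$ with weight $1+|w-w_*|^2$, and constants may depend on $c_1$. We write $G_*,\Pi_*$ for the values at the constant field $w_*$.

\begin{lemma}\label{massive}
Let $H=\{w:\re(we^{-i\psi})>c_1\}$, where $c_1>0$ and $|\psi|\leq89\dg$, and let $w_*\in H$ with $|w_*|\leq1/c_1$. Let the $w_x$ be independent with a law $\nu$ on $H$ of total mass $1$, and suppose $\|\nu-\delta_{w_*}\|\leq\Delta$. If $\Delta\leq c$ and $N\geq C$, then the following hold.
\begin{itemize}
\item[(1)] $\sum_x(1+|x|^\alpha)\,|\EE G(0,x)-G_*(0,x)|\leq C\Delta$.
\item[(2)] Let $\pi(w)$ be the integral of $\Pi(0,0)$ over all $w_x$ with $x\neq0$, at $w_0=w$. Let $\pi_*(w)$ be its value when $\nu=\delta_{w_*}$. Then $|\pi_*|\leq C$ and $|\pi-\pi_*|\leq C\Delta$ on $H$.
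\end{itemize}
\end{lemma}

{\em Proof.} The $j$th iterate of $\Phi$ is $\Phi^j(w)=w/(q^j+(1-q^j)w)$. For $j\geq1$ its denominator is at least $c(1+|w|)$ in modulus on $H$. So $\Phi^j(H)$ is a disc, and it lies within $Cq^j$ of $1$. By convexity, $w^{(j)}\in\Phi^j(H)$. Fix $J$ so that $|u^{(J)}|\leq\frac14$.

Apply (\ref{Pirec}) $J$ times and expand $\Pi^{(J)}$ in its Neumann series. This writes both $\Pi(0,x)$ and $G(0,x)$ in the form
$$
\sum_{m\geq0}\ \sum_X\ F_{X,x}(w)\prod_{i=1}^mP_{N-J}(X_{i-1},X_i).
$$
Here $X=(X_0,\ldots,X_m)$ runs over paths in $\calG_{N-J}$ from $0$ to the coset of $x$. The function $F_{X,x}$ is holomorphic, and depends only on the at most $(m+1)n^J$ variables in the cosets visited by $X$. For $\Pi$ it is bounded by $C4^{-m}$. For $G$ there are also the factors $u_0,u_x$, and it is bounded by $C4^{-m}$ times the product of the weights.

Expand $\nu=\delta_{w_*}+(\nu-\delta_{w_*})$ in each variable and use (\ref{product}). As $\|\delta_{w_*}\|=1$, replacing $\nu$ by $\delta_{w_*}$ changes the expectation of $F_{X,x}$ by at most
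$$
C4^{-m}\bigl((1+\Delta)^{(m+1)n^J}-1\bigr)\leq C\Delta2^{-m}.
$$
For $\Pi$ the same bound holds with $w_0$ held fixed.

The paths of length $m$ have total weight at most $1$. The ultrametric inequality gives $|X_m|^\alpha\leq\sum_i|X_i-X_{i-1}|^\alpha$, and $\sum_yP(0,y)|y|^\alpha<\infty$ because $\alpha<2$. So their total weight with the factor $1+|x|^\alpha$, summed over $x$, is at most $C(m+1)$. Summing over $m$ proves the lemma. \done

{\em Proof of Proposition \ref{green}(2).} Let $\bh\in\calS$ and $\beta=\beta^c+\bh$.

\medskip
{\em The last level.} If $\beta\in\Omega_0$, let $k$ be the largest index with $\beta\in\Omega_k$, which is finite by (\ref{linear}). Put $\beff=q^k\beta_k$. By (\ref{betarec}), $q\epsilon/2\leq|\beta_k|<\epsilon$. If $\beta\notin\Omega_0$, then $|\beta|\geq\epsilon/2$, and we put $k=0$ and $\beff=\beta$. In both cases Lemma \ref{critical} gives the stated properties of $\beff$ and $D_k\bh$. The free trajectory with killing rate $\beff$ is
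$$
w^0_j=\frac{L^{2j}\beff}{1+L^{2j}\beff}.
$$
We check that Lemma \ref{massive} applies at level $k$ with $w_*=w^0_k$ and $\Delta=Cg_k$.

Suppose first that $\beta\in\Omega_0$, so that $w_*=\EE w^{(k)}$. Let $\theta=\arg\lambda$ and $\theta_k=\arg(\lambda/(1+8B\lambda k))$, both at most $60\dg$ in size. By (\ref{crude}) and part (1), up to errors totalling less than $1\dg$,
$$
\arg h_k=\tfrac12\theta_k,\qquad\arg w_*=\arg\bh-\tfrac14(\theta-\theta_k).
$$
These arguments differ by at most $96\dg+30\dg+1\dg$. The wedge $h_kW$ has half-angle $50\dg$ and contains $1$. Hence $w_*$, $1$ and $h_kW$ lie in a sector $|\arg w-\psi|\leq89\dg$. For a suitable $c_1\asymp\epsilon$, the half-plane $H$ contains $w_*+h_kW$ and a disc of radius $c_1$ about $w_*$. If $|\varphi|\leq1+|w-w_*|^2$ on $H$, Cauchy's estimate gives
$$
|\varphi(w)-\varphi(w_*)-\varphi'(w_*)(w-w_*)|\leq C|w-w_*|^2\quad\mbox{on }H.
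$$
The linear term has mean zero. At $w=w_*+h_k\xi$ the remainder is at most $Cg_ke^{|\xi|}$, so its expectation is $O(g_k)$ by Lemma \ref{flow}. This is the required bound.

If $\beta\notin\Omega_0$, the same count of angles puts $\beta$, $1$ and $\sqrt{2\lambda}\,W$ in such a sector. For some $c\asymp\epsilon$, the half-plane $\re(ve^{-i\psi})>c$ contains $\beta+\sqrt{2\lambda}\,W$ and a disc of radius $c$ about $\beta$. On this half-plane $w=v/(1+v)$ is bounded, and
$$
\re(we^{-i\psi})=\frac{\re(ve^{-i\psi})+|v|^2\cos\psi}{|1+v|^2}>\frac c2 .
$$
So we can choose $H$ as before and apply the Taylor argument to $\varphi(v/(1+v))$ at $v=\beta$.

Let $\Gamma^0_j$ be the value of $\Gamma_j$ along the free trajectory. Lemma \ref{massive}(1) now gives, for $N\geq k+C$,
\begin{equation}\label{top}
\sum_y(1+|y|^\alpha)\,|\Gamma_k(y)-\Gamma^0_k(y)|\leq Cg_k .
\end{equation}

\medskip
{\em The earlier levels.} For $k\geq1$ we show that
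\begin{equation}\label{diag}
|\Gamma_j(0)-\Gamma_j^0(0)|\leq Cg_j,\qquad0\leq j\leq k.
\end{equation}
Iterating $\beta_j=q\beta_{j+1}+O(g_j)$ backward from $k$ gives $\EE w^{(j)}=w^0_j+O(g_j)$. Let $\pi_j(w)$ be the integral of $\Pi^{(j)}(0,0)$ over all level $j$ variables except the one at the origin, which is set equal to $w=\EE w^{(j)}+h_j\xi$ with $\xi\in W_1$. Let $\pi_j^0$ be the free value of $\Pi^{(j)}(0,0)$. We claim that
\begin{equation}\label{affine}
\pi_j(w)=\pi^0_j+b_j(w-w_j^0)+r_j(\xi),\qquad|\pi_j^0|,|b_j|\leq C,\quad\|r_j\|\leq Cg_j .
\end{equation}
For $j=k$ this follows from Lemma \ref{massive}(2) and Taylor's formula for $\pi_*$.

For $j<k$, let $\EE^\circ$ integrate over the other $n-1$ variables in the block of the origin. By (\ref{Pirec}),
$$
\pi_j(w)=\EE^\circ F(\bar w)+q\,\EE^\circ\bigl[\rho^2r_{j+1}(\xi')\bigr],
$$
where
$$
F(\bar w)=q(1-q)\rho+q\rho^2\bigl[\pi^0_{j+1}+b_{j+1}(\Phi(\bar w)-w^0_{j+1})\bigr].
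$$
We have $\pi^0_j=F(w^0_j)$, and we define $b_j=F'(w^0_j)/n$. Since $w^0_j=O(\epsilon)$,
$$
|\pi^0_j|\leq C+\tfrac13|\pi^0_{j+1}|,\qquad|b_j|\leq C(1+|\pi^0_{j+1}|)+\tfrac13|b_{j+1}|,
$$
so both sequences are bounded.

The rational function $F$ is bounded away from its only pole, which is the pole of $\rho$. By (\ref{kappa}), $|\rho|\leq2$ for $z\in W_4$. Also $\bar w-w^0_j=qh_jz+O(g_j)$. Therefore
$$
F(\bar w)=\pi^0_j+nb_j(\bar w-w^0_j)+O(g_jz^2),
$$
and $\EE^\circ\,n(\bar w-w^0_j)=w-w^0_j+O(g_j)$. By (\ref{product}), $r_j$ differs from $q\EE^\circ[\rho^2r_{j+1}(\xi')]$ by $O(g_j)$ in norm.

Next, $\rho^2=1+O(\epsilon z)$ by (\ref{kappa}). Using Lemma \ref{step}(1) to replace $\xi'$ by $z$, and Lemma \ref{flow} to replace the other $n-1$ laws by $\gamma$, we get
$$
\bigl\|\EE^\circ[\rho^2\varphi(\xi')]-U\varphi\bigr\|\leq C\epsilon\|\varphi\|
$$
with $C$ independent of $\epsilon$. As $q\leq\frac14$ and $\epsilon$ is small, (\ref{contract}) gives $\|r_j\|_*\leq\frac12\|r_{j+1}\|_*+Cg_j$. This proves (\ref{affine}).

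Now $\Gamma_j(0)=\EE[u+u^2\pi_j(w)]$ with $u=1-w$. The affine part of $\pi_j$ gives $\Gamma_j^0(0)+O(g_j)$, because $\EE(w-w_j^0)^r=O(g_j)$ for $r=1,2,3$. The term $u^2r_j$ is bounded by $Cg_j|\xi|^2e^{|\xi|}$. Its expectation is $O(g_j)$ by Lemma \ref{step}(1) and (\ref{gain}), applied to the step which produced level $j$. This proves (\ref{diag}).

\medskip
{\em Infinite volume.} Inserting (\ref{top}) and (\ref{diag}) in (\ref{moments}) gives
\begin{equation}\label{finite}
|M_{p,N}(\beta)-M^0_{p,N}(\beff)|\leq Cg_kL^{(2+p)k}\qquad(N\geq k+C).
\end{equation}
For every $\bh\in\calS$ we can choose $\psi$ so that $\bh$, $1$ and $\sqrt{2\lambda}\,W$ lie within $89\dg$ of the direction $\psi$. Then
$$
\re(v_xe^{-i\psi})\geq5\sqrt{2|\lambda|}\cos89\dg-|\beta^c|>0 ,
$$
and positivity persists for nearby $\beta$. By the last paragraph of Section 4.1, $M_{p,N}$ is holomorphic on $\beta^c+\calS$.

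Since $k$ is locally bounded, (\ref{finite}) shows that these functions are locally bounded, uniformly in large $N$. They converge to $M_p$ where $\re\beta>0$. By Vitali's theorem they converge on the whole sector to a holomorphic function, and (\ref{finite}) becomes (\ref{Mest}). \done

This completes the proof of Theorem \ref{main}.

\section{The Coefficient of $\log\log T$}

{\em Proof of Proposition \ref{sharp}.} We work at $\beta=\beta^c$ and compute one more term in (\ref{lambdac}). For $j\geq0$ let $y=L^2\bar w^{(j)}$, and interpolate the $j$th step by
$$
w(s)=\frac y{1+(s-q)y},\qquad q\leq s\leq1 .
$$
Then $w(1)=w^{(j+1)}$. These stages are preceded by an initial stage $w(s)=v/(1+sv)$, $0\leq s\leq1$, which ends at $w^{(0)}$. Let $c_r(s)$ be the cumulants of $w(s)$, and put $\sigma=c_2$.

Between consecutive stages $c_r$ is multiplied by $nq^r=q^{r-2}$. Within a stage $\dot w=-w^2$, so the formal series $\kappa(a)=\ln\EE e^{aw}$ satisfies $\dot\kappa=-a(\kappa''+\kappa'^2)$. That is,
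\begin{equation}\label{ode}
\dot c_r=-r\Bigl(c_{r+1}+\sum_{i=1}^r\binom{r-1}{i-1}c_ic_{r+1-i}\Bigr).
\end{equation}
In particular,
\begin{eqnarray*}
\dot c_1=-\sigma-c_1^2,&\quad&\dot c_3=-3c_4-6c_1c_3-6\sigma^2,\\
\dot\sigma=-2c_3-4c_1\sigma,&\quad&\dot c_4=-4c_5-8c_1c_4-24\sigma c_3 .
\end{eqnarray*}

Write $g=g_j$ during stage $j$, and $g=g_0$ during the initial stage. We have $y=h_jz+O(g)$ with $\re(h_jz)\geq0$. So (\ref{gain}) gives $c_1=O(g)$ and $c_r=O(g^{r/2})$ for $r\geq2$, with constants depending on $r$. The same bounds hold in the initial stage.

We use the following observation repeatedly. Suppose that $\dot d=O(g^m)$ within stages and that $d$ is multiplied by $q^{r-2}$ between them. If $r\geq3$, iterating forward gives $d=O(g^m+q^j|d_0|)$, where $d_0$ is the value at the start of stage $0$. If $r=1$ and $d$ is bounded, iterating backward gives $d=O(g^m)$.

First, $c_r=O(g^{r-1})$ for $r\geq2$. Indeed, suppose that $c_r=O(g^{\min(r-1,(r+m)/2)})$ for all $r\geq2$, as is true for $m=0$. For $r\geq3$ the right side of (\ref{ode}) then obeys this bound with $m+1$ in place of $m$. These cumulants start from zero in the initial stage, so the observation gives the bound for $m+1$.

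Next put $\bar q=1+q$ and $\phi_1=\bar q-s$. Apply the observation in turn to $c_1-\phi_1\sigma$, to $c_3+6s\sigma^2$, and to $c_4-72s^2\sigma^3$. The last two vanish at the start of the initial stage. We obtain
$$
c_1=\phi_1\sigma+O(g^2),\qquad c_3=-6s\sigma^2+O(g^3),\qquad c_4=72s^2\sigma^3+O(g^4).
$$
Hence $\dot\sigma=\chi_1\sigma^2+O(g^3)$, where $\chi_1=16s-4\bar q$.

One more application gives
$$
c_1=\phi_1\sigma+\phi_2\sigma^2+O(g^3),\qquad c_3=-6s\sigma^2+\phi_3\sigma^3+O(g^4+2^{-j}g^3),
$$
provided that
\begin{eqnarray*}
\dot\phi_2=-\phi_1(\phi_1+\chi_1),&\quad&\phi_2(1)=q\phi_2(q),\\
\dot\phi_3=12s\chi_1+36s\phi_1-216s^2,&\quad&\phi_3(q)=q\phi_3(1).
\end{eqnarray*}
The solutions are
$$
\phi_2=5s^3-9\bar qs^2+3\bar q^2s+\bar q(\bar q^2+q),\qquad\phi_3=-20s^3-6\bar qs^2-26q\bar q .
$$
Therefore $\dot\sigma=\chi_1\sigma^2+\chi_2\sigma^3+O(g^4+2^{-j}g^3)$ with $\chi_2=-2\phi_3-4\phi_2$, and
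$$
\int_q^1\chi_1\,ds=4B,\qquad\int_q^1\chi_2\,ds=11B(1+4q+q^2).
$$

During stage $j$ we have $\sigma=-2\lambda^c_j+O(g^2)$. Integrate the equation for $-2/\sigma$ and sum over the stages. The errors $O(g_j^2+2^{-j}g_j)$ are summable, so
$$
\frac1{\lambda_k^c}=\frac1\lambda+8Bk-44B(1+4q+q^2)\sum_{j<k}\lambda^c_j+O(1).
$$
By (\ref{lambdac}), $8B\sum_{j<k}\lambda^c_j=\ln(1+8B\lambda k)+O(1)$. Take $k=K$ and use (\ref{K}), which also gives $\ln(1+8B\lambda K)=\ln|1+\lambda\log T|+O(1)$. Then (\ref{ellk}) becomes (\ref{ellsharp}).

Finally, fix $\lambda>0$. Then $\beta^c$ and $\ell$ are real, by uniqueness and symmetry under conjugation. Suppose that a real function $\tilde\ell$ of the form (\ref{printed}) also satisfies (\ref{dist}). As $T\to\infty$,
$$
m(T\tilde\ell^{1/4})=m(T\ell^{1/4})\bigl(1+O(1/\log T)\bigr).
$$
Since $tm'(t)\asymp m(t)$ by Lemma \ref{free}(1), this forces $\tilde\ell-\ell=O(1)$. Comparing the coefficients of $\log T$ gives $A(\lambda)=1$. Comparing those of $\log\log T$ then gives $\vartheta=1$, which is false. \done

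\end{document}
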